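\documentclass[prl,amsfonts,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\Oz}{\Omega_{\perp}}
\newcommand{\Ox}{\Omega_{\parallel}}
\newcommand{\sO}{\vec s\cdot\boldsymbol\Omega}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}
\newcommand{\Nin}{N_{\rm in}}

\begin{document}

\title{Stationary half-vortex lattices in a synchronized polariton condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an incoherently pumped polariton condensate can form
half-vortex lattices without desynchronizing. For three identical pump
spots, close to threshold and at long polariton lifetime, we prove that the
spinor complex Ginzburg-Landau equation has a linearly stable,
single-frequency solution in which each circular polarization carries its
own static vortex lattice. We find the offset between the two lattices in
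closed form. Any nonzero magnetic field splits the integer vortices. At a
critical field below that for desynchronization, the two lattices unbind
and acquire different periods.
\end{abstract}
\maketitle

A condensate with two internal states can carry vortices around which only
one component winds. The other component fills the core, so such a
half-vortex is also a texture of the spin~\cite{volovik}. Microcavity
polaritons are a convenient place to look for these
objects~\cite{rubo07,lagoudakis}, since their spin is the polarization of the
emitted light and their flow is shaped by the pump. Periodic textures can be
imprinted, by interfering atomic clouds with prepared phases~\cite{ruben} or
by driving polaritons with coherent beams~\cite{liew}. It is harder to make a
condensate choose one for itself, under a pump that supplies neither phase
nor polarization.

Keeling and Berloff~\cite{kb} proposed to do this with three incoherent pump
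spots and a magnetic field. Their simulations gave integer vortices while the
two circular components share a frequency, and half-vortices once the field
desynchronizes them~\cite{borgh}. In the latter state the linear polarization
beats in time, and the minority lattice either oscillates or is absent. The
three-spot lattice has since been observed~\cite{tosi}, and the locking of
spots, in phase or with steps of $2\pi/3$, is described by coupled-mode
models~\cite{ohadi,khan}. A single discrete half-vortex occurs among the
equilibrium states of three tunnel-coupled spinor sites~\cite{chestnov}, and
spin precession in flight is known to produce textures around one
source~\cite{precession}. We know of no stationary half-vortex lattice in the
model of Ref.~\cite{kb}, and of no proof that any of its three-spot states
exists or is stable.

In this letter we show that desynchronization is not needed. Within a pump
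spot, interactions hold the spin away from the direction of the total
field~\cite{rubo06,borgh}. Polaritons that leave the spot lose this support
and precess. The three waves that meet at a point have in general travelled
different distances, so they differ in polarization, and the two circular
components vanish at different places. We establish this for the full
equation, with the geometry and the nonlinear constants of Ref.~\cite{kb},
and find an unbinding transition inside the synchronized phase.

We take $\hbar=2m=1$, and let $\chi=\sum_j\chi_j$ be the indicator function
of three unit discs at the corners of an equilateral triangle of side $L$.
The model for $\psi=(\psi_+,\psi_-)^T$ is
\begin{align}
(i-\eta\chi)\partial_t\psi&=[-\nabla^2+\hat\Omega+i\gamma\chi-i\kappa]\psi
+\mathcal N(\psi),\label{gl}\\
\mathcal N(\psi)&=\sum_{l=0,1}(u_l-i\Gamma_l\chi)\,\mathcal C_l(\psi),
\nonumber
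\end{align}
with $\mathcal C_0=(\psi^\dagger\psi)\psi$ and
$\mathcal C_1=(\psi^\dagger\sigma_z\psi)\sigma_z\psi$. Here $\gamma$ is the
gain, $\kappa>0$ the loss, and $\eta\ge0$ the relaxation parameter. The matrix
$\hat\Omega=\Ox\sigma_x+\Oz\sigma_z=\boldsymbol\Omega\cdot\boldsymbol\sigma$
contains a linear splitting $\Ox>0$ and the applied field $\Oz$, and we write
$\Omega=|\boldsymbol\Omega|$. We assume $u_l>0$ and $0\le\Gamma_l\le u_l$.
In Ref.~\cite{kb}, $(u_0,u_1,\Gamma_0,\Gamma_1)=(0.45,0.55,0.2,0.1)U_0$.

We work in the limit where $\kappa$, $\Oz$, $\Ox$ and the distance from
threshold $p=\gamma-\gamma_0$ are fixed multiples of a small parameter
$\eps$. A spot then emits waves with wavenumber $k_0\simeq1.195$ and velocity
$v=2k_0$. The separation $L\to\infty$ is taken to satisfy
\begin{equation}
L\le\eps^{-5/4},\qquad L\delta\to0,\qquad
\delta\equiv L^{-1/2}e^{-\kappa L/v}.\label{L}
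\end{equation}
One example is $L=(v/\kappa)|\ln\eps|$. Note that Eq.~(\ref{L}) implies
$\eps L\to\infty$. Our solutions are labelled by those of an equation for a
spinor $a=O(\sqrt\eps)$,
\begin{equation}
iM\dot a=[\hat\Omega-i\kappa+iBp]\,a+\sum_lq_l\,\mathcal C_l(a),\label{amp}
\end{equation}
where $M=1+i\eta B$, and the complex constants $B,q_l$ are computed below.
We call a solution $ae^{-i\nu t}\ne0$ stable if its real $4\times4$
linearization $\mathcal A$ in the rotating frame has three decaying modes
besides the phase mode $ia$. We denote its unit Stokes vector by $\vec s$.
Let $\vec x$ be measured from the center of the triangle, let $r_j$ be the
distance from spot $j$, and let $\vec e_j$ be the unit vector from that spot
toward the center. Set $\omega=e^{2\pi i/3}$. We prove four statements for
sufficiently small $\eps$.

(i) For each stable $a$ and each $n=0,\pm1$, Eq.~(\ref{gl}) has a solution
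$e^{-i\mu t}\psi(\vec x)$ with $\mu=k_0^2+\nu+o(1/L)$. Within any fixed number
of decay lengths $v/\kappa$ of the center,
\begin{gather}
\psi\propto\sum_j\omega^{nj}
e^{i\sqrt\mu\,r_j-\kappa\vec e_j\cdot\vec x/v}\,c(r_j)+o(|a|),\label{psi}\\
c(r)=e^{-i\hat\Omega r/v}a ,\nonumber
\end{gather}
and the same error bound holds for the gradient.

(ii) Suppose that the locking rate $K$ of Eq.~(\ref{K}) has $|K|/\delta$
bounded below; this excludes an arbitrarily small fraction of separations.
Then the solution with $n=0$ (if $K>0$) or $n=\pm1$ (if $K<0$) is linearly
stable. Its spectrum consists of a simple zero, due to the global phase, and a
part bounded away from the imaginary axis in the left half-plane. For $\eta=0$
it is also nonlinearly stable.

(iii) A stable $a$ exists for every field with
\begin{equation}
|\Oz|<\Omega_c=\Ox\,\re q_1/|\im q_1| ,\label{Oc}
\end{equation}
once $p/\eps$ is large enough. As $p/\eps\to\infty$, $\Omega_c$ is the field
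at which Eq.~(\ref{amp}) desynchronizes.

(iv) If $\Oz\ne0$, every vortex of Eq.~(\ref{psi}) outside a set of
arbitrarily small relative area is a half-vortex. The lattices of the two
components have local period $\ell=4\pi/3k_0$, and are offset by
\begin{equation}
\vec d=-\frac{\ell}{2\pi}\sum_j\theta(r_j)\,\vec e_j,\qquad
\theta(r)=\arg\frac{c_+(r)}{c_-(r)}.\label{d}
\end{equation}
If $|\sO|>|\Oz|$ they are bound, with $|\vec d|<\ell/2$ everywhere. If
$|\sO|<|\Oz|$ they are unbound, with
\begin{equation}
\vec d=\operatorname{sgn}(\Oz)\,(\Omega/k_0^2)\,\vec x+O(\ell).\label{moire}
\end{equation}
As $p/\eps\to\infty$, the unbinding occurs at $|\Oz|=\Omega_*$, where
\begin{equation}
\Omega_*^{-2}=\Ox^{-2}+\Omega_c^{-2}.\label{star}
\end{equation}
In particular, $\Omega_*<\Omega_c$ for all the material constants considered.

We first show how the texture follows from Eq.~(\ref{psi}). On the scale of a
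wavelength, each component is a sum of three plane waves with wavevectors
$k_0\vec e_j$, and vanishes where the three phasors close a
triangle~\cite{masajada}. Suppose that their moduli
$e^{-\kappa\vec e_j\cdot\vec x/v}|c_\pm(r_j)|$ obey strict triangle
inequalities. Then each cell of the lattice generated by the $\ell\vec e_j$
contains one vortex and one antivortex. These zeros are nondegenerate, so they
survive the error term. They form a honeycomb, in general distorted, centered
on the points where the three phasors are parallel. Since
$\vec e_i\cdot\vec e_j=-1/2$ for $i\ne j$, comparing these points for the two
components gives Eq.~(\ref{d}), whatever the value of $n$. At $\vec x=0$ the
three moduli are equal. Provided $c_\pm$ do not vanish there, both lattices
therefore fill a region of size $\propto1/\eps$, which holds of order
$\eps^{-2}$ vortices.

For $\Oz\neq0$, $a$ cannot be an eigenvector of $\hat\Omega$. If it were,
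Eq.~(\ref{amp}) would give $\mathcal C_1(a)\parallel a$, so that
$s_z\in\{0,\pm1\}$, whereas eigenvectors have $0<|s_z|<1$. Hence
$\det[c(r),c(r')]$ is a nonzero multiple of $\sin[\Omega(r-r')/v]$. Take the
determinant of Eq.~(\ref{psi}) with $c(r_3)$. Both components can be small
together only where
\[
e^{-\kappa\vec e_j\cdot\vec x/v}\,
\bigl|\sin[\Omega(\vec e_j-\vec e_3)\cdot\vec x/v]\bigr|
\]
takes the same value for $j=1$ and $j=2$. This is a set of measure zero in the
variable $\eps\vec x$. Away from it, the zeros of each component are filled by
a finite fraction of the mean density, and so are half-vortices.

To find the unbinding condition, write
$c_\pm=A_\pm e^{-i\Omega r/v}+A'_\pm e^{i\Omega r/v}$. Projecting $a$ on the
eigenvectors of $\hat\Omega$ gives
\begin{equation}
|A_\pm|^2-|A'_\pm|^2=|a|^2(\sO\pm\Oz)/2\Omega .\label{AA}
\end{equation}
Thus $c_\pm$ never vanish unless $|\sO|=|\Oz|$. If $|\sO|<|\Oz|$, the two
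components are dominated by opposite exponentials. Then
$\theta(r)+2\operatorname{sgn}(\Oz)\Omega r/v$ is periodic, and
Eq.~(\ref{moire}) follows. If $|\sO|>|\Oz|$, we use the fact that precession
conserves $\sO$. The quantity $\Ox s_x=\sO-\Oz s_z$ then keeps its sign along
each path. So $\theta$ stays in an open interval of length $\pi$, which gives
$|\vec d|<\ell/2$.

We turn to the proof of (i)--(iii), which begins with the linear modes of one
disc at $\kappa=\Omega=0$. Let $R(z)=(-\nabla^2-z)^{-1}$. Its kernel is
$(i/4)H_0(\sqrt z|\vec x-\vec y|)$, where $H_m$ is the outgoing Hankel
function. A mode of real frequency $k^2$ and net gain $g=\gamma-\eta k^2$
obeys $u=-igR\chi u$. Multiply by $\chi\bar u$, integrate, and take the real
part. For angular momentum $m$ this gives
\[
0<\frac1g\le\frac\pi2\int_0^1J_m(kr)^2\,r\,dr .
\]
For $m\ne0$, $J_m^2\le1/2$ implies $g\ge8/\pi$. Also, because $|H_m|$
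decreases, $k^2\int\chi|u|^2\ge\int\chi|\nabla u|^2$, so the first nonzero
Neumann eigenvalue gives $k\ge1.84$. For $m=0$ the upper bound equals
$\pi(J_0^2+J_1^2)/4$, which decreases with $k$. Hence $k>1.5$ implies $g>2.2$.

There remains $m=0$, $k\le1.5$. Inside the disc $u=J_0(\sqrt\zeta r)$ with
$\zeta=k^2-ig$, and matching at $r=1$ requires
\begin{equation}
\zeta=\frac{2}{1/G(k)+T(\zeta)},\qquad
G(x)=\frac{xH_1(x)}{H_0(x)}\equiv\alpha-i\beta .\label{match}
\end{equation}
Here $T=\sum_s2/(j_{1,s}^2-\zeta)=\frac14+\frac\zeta{96}
+\frac{\zeta^2}{1536}+\dots$, where $j_{1,s}$ are the zeros of $J_1$. Bessel's
equation gives $xG'=x^2+G^2$ and $2\zeta T'=1-4T+\zeta T^2$. We also use
Nicholson's formula~\cite{watson},
\[
|H_0(x)|^2=\frac8{\pi^2}\int_0^\infty\!\!\int_0^\infty
\frac{e^{-2xs\cosh t}}{\sqrt{1+s^2}}\,dt\,ds .
\]
In the variables $(\ln x,\ln s,t)$ the integrand is log-concave, and
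integration preserves log-concavity~\cite{prekopa}. So
$\alpha=-d\ln|H_0|/d\ln x$ increases, from $0$ to $1/2$. It follows that
$\beta=2/(\pi|H_0|^2)$ increases and that $\beta>x$.

For $k\le1.5$ we thus have $\re(1/G)>0$ and $|1/G|>0.6$. On the half-plane
$\re\zeta\le5$ we have $\re T>0$, $|\im T|\le T(5)/2<1/6$ and
$|T'|\le T'(5)<0.023$. Equation~(\ref{match}) is therefore a contraction of
this half-plane, with a unique solution $\zeta(k)$, and $|\zeta|<5$. The modes
are the zeros of $h=\re\zeta(k)-k^2$. At such a zero,
\[
\frac{dh}{dk^2}=\frac g{k^2}\im\frac1{4/\zeta+2\zeta T'}<0 ,
\]
because $\im(4/\zeta)>0.16g$ while $|\im(2\zeta T')|<0.1g$. So there is at
most one zero. Tabulated Bessel functions~\cite{as} give
$\zeta(1.1)=1.340-1.749i$ and $\zeta(1.2)=1.4325-1.8689i$, so there is exactly
one. A Newton step locates it at
\[
k_0=1.195,\quad g_0=1.863,\quad G(k_0)=0.4601-1.2620i .
\]
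Every other mode has both larger $k$ and larger $g$. The threshold is
therefore $\gamma_0=g_0+\eta k_0^2$ for all $\eta\ge0$. We call this mode
$\phi$, and normalize it by $\phi(1)=1$.

We also need to exclude growing modes. These are poles, in $\im z\ge0$, of the
scattering operator
\[
\mathcal T=(w^{-1}+\chi R\chi)^{-1},\qquad w=i(\gamma-\eta z).
\]
There are none on the negative axis, where $R$ is self-adjoint and $w$ is
imaginary. Near $z=0$, $\chi R\chi=\tau|\chi\rangle\langle\chi|+S+o(1)$, with
$S$ self-adjoint, $|\tau|\to\infty$ and $\arg\tau\to0$. Since
$\re\langle\chi|(1+i\gamma S)^{-1}|\chi\rangle>0$, the rank-one inversion
formula shows that $\mathcal T$ is bounded there, uniformly for bounded
$\gamma\ge0$. At large $|z|$ and $\eta=0$ it is bounded because
$\|\chi R\chi\|\to0$. For $\eta>0$, the numerical range of $R$ has arguments in
$[0,\pi-\arg z]$, all within $\pi/2$ of $\arg(i/z)$. This gives
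$\|\mathcal T\|\le C|z|$ at large $|z|$, for any number of discs. (Throughout,
$C$ is a constant independent of $\eps$.) The same argument excludes all poles
at $\gamma=0$. As $\gamma$ rises, poles can thus enter only through the
positive axis. At $\gamma_0$ the only pole in the closed upper half-plane is
$z=k_0^2$.

The constants in Eq.~(\ref{amp}) are overlaps of $\phi$:
\[
B=\frac{\Nin}{N},\qquad
q_l=\frac{u_l(Q_{\rm in}+Q_{\rm out})-i\Gamma_lQ_{\rm in}}{N}.
\]
Here $\Nin=\int\chi\phi^2$, and $N=\int\phi^2$ is defined by continuation from
$\im k>0$. The quantities $Q_{\rm in}$ and $Q_{\rm out}$ are
$\int\phi^3\bar\phi$ inside and outside the disc. Lommel's integrals give
\begin{align*}
\Nin&=\pi(1+G^2/\zeta)=\pi(1.035-0.768i),\\
N&=\pi G^2(1/\zeta-1/k_0^2)=\pi(1.002+0.045i),
\end{align*}
and the Taylor series of $J_0$ gives $Q_{\rm in}=\pi(1.390-1.159i)$. Outside
the disc we change variable to $t=2\arg\phi$, so that
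$Q_{\rm out}=\pi\int_0^\infty Fe^{it}dt$ with $F=r^2|\phi|^4/\beta$. Using
$dt=2\beta\,d\ln r$ and the equation for $G$,
\[
F'=\frac{1-3\alpha}\beta F,\qquad
F''\ge\frac F{\beta^2}\Bigl(\frac{21}2\alpha^2-7\alpha+1\Bigr)>0 ,
\]
since $\alpha\ge0.46$ for $r\ge1$. Two integrations by parts then give
$|Q_{\rm out}/\pi-iF(0)+F'(0)|\le|F'(0)|$, where $F(0)=0.792$ and
$F'(0)=-0.239$. Allowing for rounding, we obtain $B=0.996-0.812i$ and
\begin{equation}
q_l=u_l(1.61-0.44i+\xi)-\Gamma_l(1.22+1.33i),\label{q}
\end{equation}
with $|\xi|\le0.25$. Hence $\re q_l>0>\im q_l$. Since
$0\le\arg M<\arg(iB)<\pi/2$, we also have $\im(q_l/M)<0<\re(B/M)$ for every
$\eta$.

These signs give (iii). With $\rho=a^\dagger a$ and
$a_+/a_-=e^{y+i\theta}$, Eq.~(\ref{amp}) becomes
\begin{gather}
\frac{\dot\rho}{2\rho}=p\re\frac BM
+\rho\im\frac{q_0+q_1\tanh^2y}M+O(\Omega+\kappa),\nonumber\\
\frac{iM}2(\dot y+i\dot\theta)=\Oz-\Ox\sinh(y+i\theta)+q_1\rho\tanh y .
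\label{spin}
\end{gather}
For large $p/\eps$, the variables $\rho$ and $y$ relax at rates of order $p$
onto a circle with $\rho\propto p$ and $y=O(\eps/p)$. This circle is normally
attracting, so it persists~\cite{fenichel}. Multiplying Eq.~(\ref{spin}) by
$\bar q_1$ and taking the imaginary part gives the flow on it,
\[
\im(\bar q_1M)\,\dot\theta=2|\im q_1|(\Omega_c\sin\theta-\Oz)+O(\eps^2/p),
\]
where $\im(\bar q_1M)>0$. For $|\Oz|<\Omega_c$ there is a stable fixed point
with $\cos\theta<0$, and for $|\Oz|>\Omega_c$ the phase runs. At the fixed
point, $\sO\to-\Ox(1-\Oz^2/\Omega_c^2)^{1/2}$ as $p/\eps\to\infty$. Setting
$|\sO|=|\Oz|$ gives Eq.~(\ref{star}). For uniform pumping one would have
$q_1=u_1-i\Gamma_1$, and Eq.~(\ref{Oc}) reduces to the known critical
field~\cite{borgh,kb}.

We next construct the three-spot solution. Write $(f,f')=\int ff'$, without
conjugation, and let $f_j=\chi_j\phi(r_j)$. To remove the pole at threshold we
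add the projector $P=\sum_jf_j(f_j,\cdot)/\Nin$, and define
\begin{gather*}
\mathcal G=(-\nabla^2+w\chi+P-z)^{-1},\\
z=\mu+i\kappa-\hat\Omega,\qquad w=i(\gamma-\eta\mu).
\end{gather*}
For one disc at threshold, $\mathcal G^{-1}$ has no outgoing null function
$u$. Indeed, Green's identity with $\phi$ forces $(f,u)=0$, after which
$u\propto\phi$ and so $u=0$. The modified disc therefore has a bounded
scattering operator, analytic in $z$ and $w$ near threshold, where
$\mathcal Gf=\phi$. Define
\[
E(\vec x)=|\vec x|^{-1/2}e^{-b|\vec x|},\qquad
W_j=(1+r_j)^{-1/2}e^{-br_j},
\]
with $b=\kappa/v-1/L$, and let $W=\sum_jW_j$. For $\mu-k_0^2=O(\eps)$, the
kernel of $R$ is bounded by $CE$, and propagation between discs is
$O(\delta)$. The multiple-scattering series converges, and the triangle
inequality gives $|\mathcal G(\vec x,\vec y)|\le CE(\vec x-\vec y)$.

It follows that $\Phi_j=\mathcal Gf_j$ obeys $|\Phi_j|\le CW_j$, and differs by
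$O(\delta W)$ from its one-disc value. Outside the disc that value is
$[1+O(\eps)]H_0(\hat kr_j)/H_0(k_0)$, where $\hat k=\sqrt z$. Expanding about
threshold, and using Graf's addition theorem for $i\ne j$, we find
\begin{align}
(f_j,\Phi_j)-\Nin&=N[M(\mu-k_0^2)+i\kappa-\hat\Omega-iBp]\nonumber\\
&\quad+O(\eps^2),\nonumber\\
(f_i,\Phi_j)&=-iNM\hat J+o(\delta),\label{lin}
\end{align}
where $\hat J=4H_0(\hat kL)/[NMH_0(k_0)^2]=O(\delta)$.

The nonlinear term acts far outside the discs, and we control it with an
inequality of the ``3G'' type~\cite{3g}:
\begin{equation}
\int E(\vec x-\vec y)W^2(\vec y)E(\vec y-\vec x')\,d\vec y
\le C\eps^{-1/2}E(\vec x-\vec x').\label{3g}
\end{equation}
This follows from
$|\vec x-\vec x'|^{1/2}\le|\vec x-\vec y|^{1/2}+|\vec y-\vec x'|^{1/2}$ and
$\int W^2(\vec y)|\vec x-\vec y|^{-1/2}d\vec y\le C\eps^{-1/2}$. It also holds
with $W_j$ in place of $E(\cdot-\vec x')$ on both sides. The stationary form
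of Eq.~(\ref{gl}) is equivalent to
\begin{gather}
\psi=\sum_j\Phi_ja_j-\mathcal G\mathcal N(\psi),\label{ls1}\\
\sum_j(f_i,\Phi_j)a_j-\Nin a_i=\int\Phi_i\,\mathcal N(\psi).\label{ls2}
\end{gather}
For $a_j=O(\sqrt\eps)$, Eq.~(\ref{3g}) makes Eq.~(\ref{ls1}) a contraction in
the norm $\sup|\psi|/W$. Its solution is $\sum_j\Phi_ja_j+O(\eps W)$. We take
$a_j=\omega^{nj}a$, so that rotational symmetry reduces Eq.~(\ref{ls2}) to one
spinor equation.

We now divide that equation by $\sqrt\eps$ and estimate its right side. The
correction $O(\eps W)$ contributes $O(\eps^{3/2}|\ln\eps|)$, because
$\int W^4=O(|\ln\eps|)$. Terms involving two discs contribute
$O(\sqrt\eps\,\delta)$, by Eq.~(\ref{3g}). In the remaining term, the exterior
integrand is $\phi^3\bar\phi$ times exponentials $e^{O(\eps)r}$ that decay at
least as $e^{-2br}$, up to relative errors $O(\eps)$. The integral of
$\phi^3\bar\phi$ beyond radius $r$ is $O(1/r)$. Integration by parts therefore
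replaces the exponentials by $1$, with an error $O(\eps^2\ln^2\eps)$, and
leaves $N\sum_lq_l\mathcal C_l(a)/\sqrt\eps$.

By Eq.~(\ref{L}), all these errors and $\delta$ itself are $o(1/L)$, and hence
$o(\eps)$. Equation~(\ref{ls2}) is thus a small continuous perturbation of the
stationary form of Eq.~(\ref{amp}). Once the phase of $a$ is fixed, a stable
solution is a nondegenerate root in the unknowns $(a,\nu)$. Brouwer's theorem
then gives an exact solution, whose frequency is shifted by $o(1/L)$. Finally,
$\hat k=\sqrt\mu+(i\kappa-\hat\Omega)/v+O(\eps^2)$ and $\eps^2L\to0$, which
gives Eq.~(\ref{psi}). Interior elliptic estimates give the bound on the
gradient. This proves (i).

For stability, consider perturbations growing as $e^{\lambda t}$, with
$\re\lambda\ge-1/L$. The particle component sees the linear operator above
with $\mu$ replaced by $\mu+i\lambda$, and the hole component sees its
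conjugate. Thus $\im z\ge\kappa/2$ and $w=i(\gamma_0-\eta z)+O(\eps)$. The
components are coupled by a $4\times4$ matrix potential $\mathcal V$ with
$|\mathcal V|\le C\eps W^2$.

We first exclude $|\lambda|\ge\eps^{1/3}$. Let $k=\sqrt z$. For $|z|\le1$,
Hilbert--Schmidt norms give
\[
\|WRW\|^2\le\frac C{\eps|k|},\qquad
\|WR\chi\|^2\le\frac{C|\ln\eps|}{|k|},
\]
where $|k|^2\ge\kappa/2$. For $|z|\ge1$ we have
\[
\|WRW\|\le\frac{C|\ln\eps|}{|k|},\qquad
\|WR\chi\|^2\le\frac{C|\ln\eps|}{|k|^2}.
\]
These are bounds of Agmon--H\"ormander type~\cite{ah}. To derive them, split
momentum space smoothly into two strips $k_{x}^2,k_y^2\le0.9|z|$ and a
remainder, on which $R=O(1/|z|)$. On each strip $R$ is a one-dimensional
Green's function of size $C/|k|$, and one uses
$\int\sup_yW^2\,dx\le C|\ln\eps|$.

For bounded $z$, one disc has $\|\mathcal T\|\le C(1+1/|\lambda|)$.
Propagation between discs has norm at most $C(|k|L)^{-1/2}$. This is
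$O(\eps^{1/2})$ near the pole and $O(\eps^{1/4})$ elsewhere, so the same bound
on $\mathcal T$ holds for three discs. For large $z$ we already have
$\|\mathcal T\|\le C|z|$. In every case
$\eps\|W(R-R\mathcal TR)W\|\to0$ uniformly, so the linearized operator is
invertible on $L^2$.

For $|\lambda|\le\eps^{1/3}$ we again have $\im k\ge b$, because
$\eps^{4/3}L\to0$, so the bound on $\mathcal G$ still applies. By
Eq.~(\ref{3g}), the series
$\tilde{\mathcal G}=\mathcal G-\mathcal G\mathcal V\mathcal G+\dots$ converges,
and its term of order $s$ is bounded by $(C\sqrt\eps)^sE$. The spectrum is
therefore given by the zeros of the determinant of the $12\times12$ matrix
$(f_i,\tilde{\mathcal G}f_j)-\Nin\delta_{ij}$. We divide its particle rows by
$iNM$ and its hole rows by the conjugate, and remove the phases $\omega^{nj}$.
Rotational symmetry splits it into three $4\times4$ blocks,
\[
D_m(\lambda)=D^{(0)}+\omega^mD^{(1)}+\omega^{2m}D^{(2)},\qquad m=0,\pm1 ,
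\]
where $D^{(1)}$ and $D^{(2)}$ couple different discs and are $O(\delta)$.

Since $D_m=\lambda+O(|\lambda|^2+\eps|\ln\eps|)$, any zero has
$|\lambda|\le C\eps|\ln\eps|$. In that range the overlaps are estimated
exactly as for Eq.~(\ref{ls2}), with the result
\[
D_m(\lambda)=\lambda-\mathcal A+o(1/L).
\]
Because $a$ is stable, $\|(\lambda-\mathcal A)^{-1}\|\le C/|\lambda|$ for
$\re\lambda\ge-1/L$. All zeros thus have $|\lambda|=o(1/L)$, and Rouch\'e's
theorem on $|\lambda|=1/L$ gives exactly one in each block. The zero of $D_0$
is $\lambda=0$, by gauge invariance.

The other two zeros are of order $\delta$, which may be far smaller than the
errors in $D^{(0)}$. However, those errors are common to all three blocks.
Eliminate the three decaying directions of $\mathcal A$, leaving a scalar
function $d_m(\lambda)=\lambda+o(1/L)$. As $d_0(0)=0$ exactly, Schwarz's lemma
gives $d_0=\lambda[1+o(1)]$. For $|\lambda|=o(1/L)$, Eqs.~(\ref{lin}) and
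(\ref{3g}) show that $D^{(j)}$ is the real-linear map $-\omega^{nj}\hat J$, up
to $o(\delta)$. Let $\Lambda$ be the real-linear functional with
$\Lambda\mathcal A=0$ and $\Lambda(ia)=1$. Evaluating $d_m-d_0$ gives
\[
\lambda_m=\sum_{j=1,2}(\omega^{mj}-1)\,\Lambda(i\omega^{nj}\hat Ja)+o(\delta),
\]
and therefore
\begin{equation}
\re\lambda_{\pm1}=-3K\cos\frac{2\pi n}3+o(\delta),\quad
K=\Lambda(i\hat Ja).\label{K}
\end{equation}
To leading order $K/\delta=\re[Z(\eps L)e^{i\sqrt\mu L}]$. Here $Z$ is a
trigonometric polynomial, which is not identically zero because
$\Lambda(ia)=1$. So $|K|/\delta$ is small only for a small fraction of
separations. This proves linear stability, with the two locking patterns seen
in Ref.~\cite{ohadi}.

For $\eta=0$ the estimates above also bound the resolvent uniformly at large
$|\lambda|$. On a Hilbert space, such a bound implies exponential decay of the
linearized evolution apart from the phase mode~\cite{pruss}. By Strichartz
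estimates~\cite{cazenave}, the time-one map of Eq.~(\ref{gl}) is smooth on
$L^2$ near $\psi$. The circle $e^{i\varphi}\psi$ is thus a normally attracting
set of fixed points, which completes (ii).

We can now compare these results with Ref.~\cite{kb}, where the synchronized
state was taken to have uniform polarization far from the spots. No localized
solution has exactly uniform polarization when $\Oz\ne0$, at any pump strength
or lifetime. If one did, the right side of Eq.~(\ref{spin}) would vanish with
$q_1\rho$ replaced by $(u_1-i\Gamma_1\chi)|\psi|^2$. As $|\psi|$ takes
arbitrarily small values, this forces $y=0$ and then $\Oz=0$. The synchronized
simulation of Ref.~\cite{kb} had $\Omega/\kappa\simeq0.04$. The spin then turns
very little within a decay length, which is consistent with the locked
lattices seen there.

For the nonlinear constants of Ref.~\cite{kb}, Eq.~(\ref{q}) gives
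$1.4<\Omega_c/\Ox<3.4$, and so $0.81<\Omega_*/\Ox<0.96$. The lower bound on
$\Omega_c$ has a useful consequence. Just below $\Omega_c$, at large $p/\eps$,
the spin precesses close to a great circle on which
$|s_z|\le\Ox/\Omega<3/5$. Each $|c_\pm(r)|$ then varies by less than a factor
of two. For small enough $\kappa/\Omega$, the triangle inequalities hold across
any prescribed number of periods of the moir\'e pattern. The map
$\vec x\mapsto\vec d$ is linear up to a bounded continuous term, so it covers a
whole unit cell. Every relative position of two complete half-vortex lattices
is then realized in a stable stationary state, and at a fixed place the field
sets the offset through Eq.~(\ref{d}).

Samples with lifetimes of 100~ps or more and ballistic flow over hundreds of
microns exist~\cite{steger}. With $m=10^{-4}m_e$, spots of radius $1\,\mu$m
and this lifetime, we have $\eps\sim10^{-2}$, $\ell=3.5\,\mu$m and
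$v/\kappa\simeq280\,\mu$m. For $\Ox=3\,\mu$eV and $\Oz=4\,\mu$eV, the two
periods would differ by $0.9\%$, and the mean offset would reach $\ell/2$
within $190\,\mu$m. These figures are only indicative, since we have not
bounded how small $\eps$ must be. Our proof also needs spots that are several
decay lengths apart and so weakly locked, and it does not reach the strong
pumping simulated in Ref.~\cite{kb}. The stability shown is local, and the
stable value of $n$ can change as the field is swept, although $\vec d$ does
not depend on it. Like Ref.~\cite{kb}, we have omitted disorder, reservoir
dynamics and the TE--TM splitting.

In conclusion, three unpolarized incoherent pump spots support stable
half-vortex lattices that have a single frequency and a static Stokes vector
at every point. The half-vortices appear as soon as a magnetic field is
applied. The lattices of the two components stay bound up to $\Omega_*$, and
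slip past one another between $\Omega_*$ and the desynchronization field.
Because the whole texture is stationary, it can be sought in time-integrated,
polarization-resolved images.

\begin{thebibliography}{99}
\bibitem{volovik} G. E. Volovik, \emph{The Universe in a Helium Droplet}
(Oxford University Press, 2003).
\bibitem{rubo07} Y. G. Rubo, Phys. Rev. Lett. \textbf{99}, 106401 (2007).
\bibitem{lagoudakis} K. G. Lagoudakis \emph{et al.}, Science \textbf{326}, 974
(2009).
\bibitem{ruben} G. Ruben, M. Morgan, and D. Paganin, Phys. Rev. Lett.
\textbf{105}, 220402 (2010).
\bibitem{liew} T. C. H. Liew, Y. G. Rubo, and A. Kavokin, Phys. Rev. Lett.
\textbf{101}, 187401 (2008); N. Gribova, E. Sedov, and A. Kavokin,
arXiv:2611.03506.
\bibitem{kb} J. Keeling and N. G. Berloff, arXiv:1102.5302.
\bibitem{borgh} M. Wouters, Phys. Rev. B \textbf{77}, 121302 (2008);
M. O. Borgh, J. Keeling, and N. G. Berloff, Phys. Rev. B \textbf{81}, 235302
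(2010).
\bibitem{tosi} G. Tosi \emph{et al.}, Nat. Commun. \textbf{3}, 1243 (2012).
\bibitem{ohadi} H. Ohadi \emph{et al.}, Phys. Rev. X \textbf{6}, 031032 (2016).
\bibitem{khan} S. Khan and H. E. T\"ureci, arXiv:1608.07557;
J. D. T\"opfer \emph{et al.}, Commun. Phys. \textbf{3}, 2 (2020).
\bibitem{chestnov} I. Yu. Chestnov, A. Kudlis, A. V. Nalitov, and
I. A. Shelykh, arXiv:2505.14154; A. Kudlis \emph{et al.}, arXiv:2607.02265.
\bibitem{precession} E. Kammann \emph{et al.}, Phys. Rev. Lett. \textbf{109},
036404 (2012); S. Morina, T. C. H. Liew, and I. A. Shelykh, arXiv:1305.2037;
P. Cilibrizzi \emph{et al.}, arXiv:1602.04711; D. Caputo \emph{et al.},
arXiv:1812.01919.
\bibitem{rubo06} Y. G. Rubo, A. V. Kavokin, and I. A. Shelykh, Phys. Lett. A
\textbf{358}, 227 (2006).
\bibitem{masajada} J. Masajada and B. Dubik, Opt. Commun. \textbf{198}, 21
(2001).
\bibitem{watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel
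Functions} (Cambridge University Press, 1944), Sec.~13.73.
\bibitem{prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) \textbf{34}, 335
(1973).
\bibitem{as} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical
Functions} (Dover, 1965), Table 9.1.
\bibitem{fenichel} N. Fenichel, J. Differential Equations \textbf{31}, 53
(1979).
\bibitem{3g} M. Cranston, E. Fabes, and Z. Zhao, Trans. Amer. Math. Soc.
\textbf{307}, 171 (1988).
\bibitem{ah} S. Agmon and L. H\"ormander, J. Anal. Math. \textbf{30}, 1 (1976).
\bibitem{pruss} J. Pr\"uss, Trans. Amer. Math. Soc. \textbf{284}, 847 (1984).
\bibitem{cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}
(American Mathematical Society, 2003).
\bibitem{steger} M. Steger \emph{et al.}, Phys. Rev. B \textbf{88}, 235314
(2013).
\end{thebibliography}

\end{document}
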